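\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bfJ}{{\bf J}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Newt}{Newt}
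\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Positroid varieties and cluster adjacency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $km$-dimensional positroid variety in the Grassmannian $\Gr_{k,n}$ has
intersection number one if a general subspace of codimension $m$ contains
exactly one of its points. This point runs to the boundary along finitely many
hypersurfaces, which for $m=4$ carry the poles of a rational Yangian invariant.
The cluster adjacency conjecture predicts that their equations belong to one
cluster. We prove the Poisson form of this conjecture for all $k$, $m$, $n$:
the equations are log-canonical for the Sklyanin bracket. We also show that
every monomial in the equations is a theta function. In particular, the
equations are algebraically independent and have positive Laurent expansions
in every cluster, and those which are cluster variables do belong to one cluster.
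\end{abstract}

\maketitle

\section{Introduction}
The positroid varieties $\Pi_\bfJ\subset\Gr_{k,n}$ are the closures of the strata
$\mathring\Pi_\bfJ$ of the common refinement of $n$ cyclically shifted Schubert
decompositions; the labels $\bfJ$ are the juggling patterns \cite{KLS13}.
They occur in Poisson geometry \cite{GY09}, in the theory of scattering amplitudes
\cite{ABCGPT16}, and as the general fibers of Feigin's families in the global affine
Grassmannian \cite{Fe25}. This paper deals with a question from the second area,
which we approach with tools suggested by the first and the third.

Let us fix $2\le m\le n-2$, put $r=n-m$ and let $1\le k\le r$. For a positroid variety
$\Pi_\bfJ\subset \Gr_{k,n}$ consider the incidence variety
\[
\cI_\bfJ=\{(C,K)\in \Pi_\bfJ\times \Gr_{r,n}:\ C\subset K\}
\]
and its projection $p:\cI_\bfJ\to\Gr_{r,n}$. One says that $\Pi_\bfJ$ has
\emph{intersection number one} if $p$ is birational; this forces $\dim\Pi_\bfJ=km$.
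In this case a general $K$ contains a unique point $\gamma(K)$ of $\Pi_\bfJ$.
Let $\Pl_{r,n}$ be the homogeneous coordinate ring of $\Gr_{r,n}$. Here is the main
definition. A \emph{pole} of $\Pi_\bfJ$ is an irreducible homogeneous element
$P\in\Pl_{r,n}$, considered up to a scalar, such that $\gamma$ sends a general point
of the hypersurface $P=0$ to the boundary $\Pi_\bfJ\setminus\mathring\Pi_\bfJ$.

The name comes from physics. For $m=4$ the positroid varieties of intersection number
one give the rational Yangian invariants, which are the building blocks of amplitudes in
planar $\mathcal N=4$ super Yang--Mills theory \cite{ABCGPT16}. The denominator of such
an invariant is a product of poles in the above sense (see Remark \ref{rem:yangian}).

\begin{example}
Let $k=2$, $m=r=3$, $n=6$ and let $\Pi_\bfJ$ be given by $\Delta_{12}=\Delta_{34}=0$.
A point $K$ defines six points of $\bP^2$, and $\gamma(K)$ is their projection from the
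intersection point of the lines $(12)$ and $(34)$. The poles are
\[
\Delta_{123},\ \Delta_{234},\ \Delta_{345},\ \Delta_{126},\ \Delta_{124},\ \Delta_{134},\quad
\Delta_{124}\Delta_{356}-\Delta_{123}\Delta_{456}.
\]
\end{example}

The ring $\Pl_{r,n}\simeq\Pl_{m,n}$ is a cluster algebra \cite{Sc06}, in general of infinite
type. For $m=4$ the following conjecture was formulated by Mago, Schreiber, Spradlin and
Volovich \cite{MSSV19}, after the work of Drummond, Foster and G\"urdo\u{g}an \cite{DFG19}.

\begin{conj}[cluster adjacency]\label{conj:adj}
The poles of a positroid variety of intersection number one are cluster variables
(possibly frozen), and they belong to a common cluster.
\end{conj}

The conjecture was proved for the tiles of the $m=2$ amplituhedron in \cite{LPSV19,PSW23}
and for the BCFW tiles with $m=4$ in \cite{ELPSTW23}; further examples are studied in
\cite{EPSTW25}. These proofs use an explicit construction of the cells in question.
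The evidence for arbitrary cells given in \cite{MSSV19} is of a different nature.
Two elements of a cluster are log-canonical for the Sklyanin Poisson bracket, and this
property of the poles was verified there in many examples. Our first result says that it
always holds.

\begin{thm}\label{thm:poisson}
Let $\Pi_\bfJ$ have intersection number one. If each of $P$ and $Q$ is a pole of $\Pi_\bfJ$
or a frozen variable, then $\{P,Q\}=cPQ$ for a constant $c\in\frac12\bZ$.
\end{thm}

Together with results of Cao and Cao--Li, this settles the adjacency part of the conjecture.

\begin{cor}\label{cor:cluster}
All the poles of $\Pi_\bfJ$ which are cluster variables belong to a common cluster.
\end{cor}

We next turn to the first part of the conjecture. Given a cluster, let $\Newt(F)$ be the
Newton polytope of the Laurent expansion of $F\in\Pl_{r,n}$. Our second result is a
rigidity property of the poles.

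\begin{thm}\label{thm:newton}
Let $\Pi_\bfJ$ have intersection number one and let $M$ be a monomial in its poles.
If $F\in\Pl_{r,n}$ satisfies $\Newt(F)\subset\Newt(M)$ in some cluster, then $F$ is a scalar
multiple of $M$.
\end{thm}

Recall that the cluster monomials form a part of the theta basis of Gross, Hacking, Keel and
Kontsevich \cite{GHKK18}. Using the valuative independence of this basis \cite{CMMM25},
we derive the following theorem.

\begin{thm}\label{thm:theta}
Let $\Pi_\bfJ$ have intersection number one. Its poles can be scaled so that every monomial
in the poles and the frozen variables is a theta function. In particular:
\begin{itemize}
\item in every cluster each pole is a Laurent polynomial with nonnegative integer coefficients;
\item the nonfrozen poles and the frozen variables are algebraically independent.
\end{itemize}
\end{thm}

We do not prove that every pole is a cluster variable, so Conjecture \ref{conj:adj} itself is
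not settled here. What remains is a question about one pole at a time: whether the theta
function $P$ can be reached from the Pl\"ucker coordinates by finitely many mutations.

The proofs use no classification of the cells. The main observation is that each conormal
space of an open positroid variety is a nilpotent \emph{associative} algebra. It consists of
endomorphisms of the modification of the trivial bundle on $\bP^1$ defined by a point of the
general fiber of the global Grassmannian. The associative structure produces explicit affine
lines covering a dense subset of the hypersurface $P=0$. These lines are the Hamiltonian
trajectories of $P$, and they miss the zeros of all other poles. The same algebra produces
actions of $\bC^*$ on an open subset of $\Gr_{r,n}$, and hence monomial valuations.

Several ingredients come from earlier work. Our use of Zariski's main theorem follows Belkale's
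study of the divisors attached to Schubert problems with one solution \cite{Be19}. The Lie
algebra structure on the conormal spaces is standard in Poisson geometry, see \cite{EL06}.
The description of the zero locus of a cluster variable as a ruled exceptional divisor
\cite{GHK15} served as a model.

The paper has the following structure. Section \ref{sec:prelim} fixes notation and states the
results we quote. In Section \ref{sec:conormal} we introduce the conormal algebras.
Section \ref{sec:poles} contains the proofs of Theorem \ref{thm:poisson} and Corollary
\ref{cor:cluster}, and Section \ref{sec:theta} those of Theorems \ref{thm:newton} and
\ref{thm:theta}. The Appendix illustrates the construction for $k=1$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Grassmannians and covectors}
Let $W=\bC^n$ with the standard basis $w_1,\dots,w_n$, let $[n]=\{1,\dots,n\}$ and let
$T\subset GL_n$ be the diagonal torus. For $A\in\gl_n$ we write $A=A_-+\diag A+A_+$, where
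$A_-$ is strictly lower triangular and $A_+$ is strictly upper triangular.

Every tangent vector to $\Gr_{k,n}$ at $C$ is induced by some $X\in\gl_n$. The pairing
$\tr(AX)$ identifies the cotangent space with
\[
\Hom(W/C,C)=\{A\in\gl_n:\ AW\subset C,\ AC=0\}.
\]
If $C\subset K$, then $A\in\Hom(W/K,C)$ is a covector both at $C$ and at $K$.

\begin{lem}\label{lem:transport}
These two covectors have the same pull-back to the variety of flags $C\subset K$.
\end{lem}
\begin{proof}
Both take the value $\tr(AX)$ on the tangent vector induced by $X$, and $GL_n$ acts
transitively on flags.
\end{proof}

The ring $\Pl_{r,n}$ is generated by the Pl\"ucker coordinates $\Delta_I$ and is factorial.
Its elements are functions on the cone of decomposable vectors in $\Lambda^rW$. When we
evaluate them at a subspace $K$, a nonzero vector of $\Lambda^rK$ is understood to be chosen;
for $g\in GL_n$ the subspace $gK$ is equipped with the image of this vector.

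\subsection{The Sklyanin bracket}
For a rational function $F$ on the cone define $\nabla F(K)\in\gl_n$ by
\[
\tr(X\,\nabla F(K))=\frac{d}{dt}\Big|_{t=0}F((1+tX)K).
\]
This number depends only on the restriction of $X$ to $K$. The Sklyanin bracket is given by
\begin{equation}\label{eq:bracket}
\{F,G\}=\tfrac12\tr\big((A_+-A_-)\nabla G\big),\qquad A=\nabla F .
\end{equation}
It is the restriction of the standard quadratic Poisson bracket on $n\times r$ matrices to the
$SL_r$-invariant functions (see \cite{GSV10}). It is $T$-invariant, and it preserves
$\Pl_{r,n}$ and its grading. The isomorphism $\Pl_{r,n}\simeq\Pl_{m,n}$,
$\Delta_I\mapsto\Delta_{[n]\setminus I}$, changes the sign of the bracket and sends clusters
to clusters.

If $F$ has degree zero, then $\nabla F$ is its differential on the Grassmannian. Thus
\eqref{eq:bracket} defines a Poisson structure on every Grassmannian, and the Hamiltonian vector
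of a covector $A$ is induced by $\frac12(A_+-A_-)$.

\subsection{Positroid varieties}
Our reference is \cite{KLS13}; the notation follows \cite{Fe25}. For $C\in\Gr_{k,n}$ and
$b=0,\dots,n-1$ let $I_b$ be the lexicographically first set with $\Delta_{I_b}(C)\ne0$, for the
order $b+1<\dots<n<1<\dots<b$. The open positroid varieties $\mathring\Pi_\bfJ$ are the loci
where the Grassmann necklace $(I_b)_{b\in\bZ_n}$ is constant, and $\bfJ$ consists of the shifted
sets $I_b-b$. They are smooth and irreducible. Their closures $\Pi_\bfJ$ are normal and are
unions of strata.

A juggling pattern corresponds to a bounded affine permutation $w_\bfJ:\bZ\to\bZ$, which satisfies
$i\le w_\bfJ(i)\le i+n$ and
\begin{equation}\label{eq:necklace}
I_b=\{w_\bfJ(i)\bmod n:\ i\le b<w_\bfJ(i)\}.
\end{equation}
A \emph{facet} of $\Pi_\bfJ$ is a positroid subvariety $\Pi_{\bfJ'}$ of codimension one. The
facets correspond to the bounded affine permutations which cover $w_\bfJ$ in the Bruhat order.
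The functions
\[
\phi_b=\Delta_{I_0}/\Delta_{I_b},\qquad b=1,\dots,n-1,
\]
are regular and invertible on $\mathring\Pi_\bfJ$.

\begin{lem}\label{lem:order}
For every facet $\Pi_{\bfJ'}$, some $\phi_b$ has nonzero order along $\Pi_{\bfJ'}$.
\end{lem}
\begin{proof}
The permutation $w'=w_{\bfJ'}$ is obtained from $w=w_\bfJ$ by periodically exchanging the values
at two positions $i<j$ with $w(i)<w(j)$. Since
\[
j\le w'(j)=w(i)<w(j)=w'(i)\le i+n,
\]
we have $w'(\bZ_{\le j})=w(\bZ_{\le j})$. By \eqref{eq:necklace} the two necklaces agree at
$b\equiv j$, so this $\Delta_{I_b}$ does not vanish on the facet. The necklaces differ at some
other $b$. Then the facet lies in the boundary of the $b$-th shifted Schubert cell, where
$\Delta_{I_b}$ vanishes. So the $n$ minors $\Delta_{I_b}$ do not all have the same order.
\end{proof}

We need the following theorem of Goodearl and Yakimov \cite{GY09}; the identification of their
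strata with the positroid strata is given in \cite{KLS13}.

\begin{thm}\label{thm:GY}
The varieties $\mathring\Pi_\bfJ$ are the $T$-orbits of the symplectic leaves of the Grassmannian.
Thus every tangent space of $\mathring\Pi_\bfJ$ is spanned by the Hamiltonian vectors and the
vectors induced by diagonal matrices.
\end{thm}

\subsection{Clusters and theta functions}\label{sec:clusters}
The frozen variables of $\Pl_{r,n}$ are the $n$ minors $\Delta_I$ with $I$ a cyclic interval; we
include them in every cluster. We use the following facts.
\begin{enumerate}
\item[(C1)] A cluster $x_1,\dots,x_N$, $N=rm+1$, consists of algebraically independent
$T$-eigenvectors, and $\Pl_{r,n}\subset\bC[x_1^{\pm1},\dots,x_N^{\pm1}]$. The Sklyanin bracket
is compatible with the cluster structure; in particular, $\{x_i,x_j\}\in\frac12\bZ\, x_ix_j$.
For a frozen variable $x$ the derivation $\{\log x,\cdot\}$ is induced by a diagonal matrix
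\cite{GSV10,Sc06}.
\item[(C2)] If two cluster variables satisfy $\{x,x'\}\in\bC xx'$, then they belong to a common
cluster \cite{Cao23}. If every two elements of a set of cluster variables belong to a common
cluster, then so does the whole set \cite{CL20}.
\item[(C3)] The ring $\Pl_{r,n}$ has a basis of theta functions $\vartheta_g$, which is stable
under multiplication by frozen variables. In every cluster each $\vartheta_g$ is a Laurent
polynomial with nonnegative integer coefficients, whose leading term in the dominance order has
coefficient one \cite{GHKK18,SW20}.
\item[(C4)] Fix a cluster and $u\in\bZ^N$, and let $v_u(F)$ be the minimum of the linear function
$u$ on $\Newt(F)$. Then
$v_u(\sum c_g\vartheta_g)=\min\{v_u(\vartheta_g):\ c_g\neq 0\}$ \cite{CMMM25}.
\end{enumerate}
The valuations $v_u$ are called \emph{monomial}. Theorems \ref{thm:poisson} and \ref{thm:newton}
use only (C1).

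\section{Conormal algebras}\label{sec:conormal}
\subsection{The definition}
\begin{dfn}
For $C\in\Gr_{k,n}$ let $\fe(C)$ be the space of pairs $(X,Y)$ of matrices such that $X$ is upper
triangular, $Y$ is lower triangular, both preserve $C$, and they induce the same operator on $C$
and the same operator on $W/C$. Let $\fn(C)\subset\fe(C)$ consist of the pairs with zero diagonals.
\end{dfn}

Componentwise multiplication makes $\fe(C)$ an associative algebra with unit, and $\fn(C)$ is a
nilpotent two-sided ideal. We have a linear map
\[
\delta:\fe(C)\to\Hom(W/C,C),\qquad \delta(X,Y)=X-Y.
\]

\begin{rem}
As in the general fiber of the global Grassmannian \cite{Fe25}, the subspace $C$ defines a lattice
at the point $z=1$. Hence it defines a vector bundle on $\bP^1$, whose sections are the $W$-valued
functions with at most a simple pole at $z=1$ and with residue in $C$. The matrix $(zX-Y)/(z-1)$
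is an endomorphism of this bundle preserving two opposite flags at $\infty$ and $0$. This is the
origin of the definition; the proofs do not use it.
\end{rem}

\begin{prop}\label{prop:conormal}
For $C\in\mathring\Pi_\bfJ$ the map $\delta$ identifies $\fn(C)$ with the conormal space of
$\mathring\Pi_\bfJ$ at $C$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:GY}, a covector $A$ is conormal if and only if it annihilates the diagonal
matrices and the Hamiltonian vectors. The first condition says that $\diag A=0$. By
skew-symmetry, the second says that the Hamiltonian vector of $A$ vanishes, that is,
$(A_+-A_-)C\subset C$. Since $A=A_++A_-$ kills $C$, this holds if and only if both $A_\pm$
preserve $C$. Hence $A$ is conormal if and only if $A=\delta(A_+,-A_-)$ with
$(A_+,-A_-)\in\fn(C)$. Clearly $\delta$ is injective on $\fn(C)$.
\end{proof}

\begin{prop}\label{prop:ideal}
Let $\Pi_{\bfJ'}$ be a facet of $\Pi_\bfJ$ and let $C\in\mathring\Pi_{\bfJ'}$ be a smooth point
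of $\Pi_\bfJ$. Then the conormal space of $\Pi_\bfJ$ at $C$ equals $\delta(\fm)$ for a two-sided
ideal $\fm\subset\fn(C)$ of codimension one.
\end{prop}
\begin{proof}
This space is a hyperplane in the conormal space of $\mathring\Pi_{\bfJ'}$, so it equals
$\delta(\fm)$ for a hyperplane $\fm\subset\fn(C)$. By Proposition \ref{prop:conormal}, the conormal
spaces at the points of $\mathring\Pi_\bfJ$ are closed under the operation
\[
(A,B)\mapsto A_+B_+-A_-B_-,
\]
which does not depend on the point. The conormal spaces form a vector bundle on the smooth locus
of $\Pi_\bfJ$, so by continuity $\fm$ is a subalgebra. If $\fm+\fn(C)^2=\fn(C)$, then $\fm$
generates the nilpotent algebra $\fn(C)$, which is absurd. Hence $\fm\supset\fn(C)^2$, and $\fm$
is an ideal.
\end{proof}

The next identity explains the role of the associative product.

\begin{lem}\label{lem:move}
Let $K\supset C$ and let $g=(X,Y)$ be an invertible element of $\fe(C)$ such that $\delta(g)$
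vanishes on $K$. Then $XK\supset C$, and for every $a\in\fe(C)$
\[
\delta(a)Xv=\delta(ag)v,\qquad v\in K .
\]
\end{lem}
\begin{proof}
We have $XC=C$. If $a=(X',Y')$, then $(X'-Y')Xv=X'Xv-Y'Yv$, because $Xv=Yv$.
\end{proof}

\subsection{Necklace elements}
The logarithmic differentials of the functions $\phi_b$ also come from $\fe(C)$.

\begin{lem}\label{lem:idempotent}
Let $1\le b<n$. There exists an element $e_b=(X,Y)\in\fe(C)$, depending regularly on
$C\in\mathring\Pi_\bfJ$, such that $\delta(e_b)=\nabla\log\phi_b(C)$. The matrices $\diag X$ and
$\diag Y$ do not depend on $C$, and their entries are $0$ and $1$.
\end{lem}
\begin{proof}
Let $E_b$ be the projection onto $C$ along the span of the $w_i$ with $i\notin I_b$.
Differentiating the determinant gives $\nabla\log\Delta_{I_b}(C)=E_b$. The nonzero columns of $E_b$
form the echelon basis of $C$ for the order $b+1<\dots<n<1<\dots<b$. Hence the entry $(i,j)$ of
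$E_b$ vanishes unless $i\ge j$ in this order. In particular, $E_0$ is lower triangular. If $D$ is
the diagonal projection onto the span of $w_1,\dots,w_b$, then the same triangularity gives
\[
(E_b)_+=DE_b-E_bD .
\]
Put
\[
X=D-(E_b)_+,\qquad Y=X+E_b-E_0 .
\]
Then $X$ is upper triangular and $Y$ is lower triangular. For $c\in C$ we have $Xc=E_bDc\in C$.
The matrix $X-Y=E_0-E_b=\nabla\log\phi_b(C)$ lies in $\Hom(W/C,C)$. Thus $(X,Y)\in\fe(C)$.

In terms of indicator functions, the diagonals of $X$ and $Y$ are $\mathbf 1_{[b]}$ and
$\mathbf 1_{[b]}+\mathbf 1_{I_b}-\mathbf 1_{I_0}$. An index $i$ belongs to $I_b$ if and only if the
$i$-th coordinate function on $C$ is not in the span of the preceding ones in the corresponding
order. Hence $I_b\cap[b]\subset I_0$ and $I_0\setminus[b]\subset I_b$, which proves the last claim.
\end{proof}

\section{The poles}\label{sec:poles}
From now on $\Pi_\bfJ$ has intersection number one.

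\subsection{Transversal pairs}
The variety $\cI_\bfJ$ is a Grassmann bundle over $\Pi_\bfJ$. Let $U\subset\Gr_{r,n}$ be the largest
open set over which $p$ is an isomorphism. Since $p$ is proper and birational and $\Gr_{r,n}$ is
smooth, the complement of $U$ has codimension at least two. The map $\gamma$ is regular on $U$.

Let $(C,K)\in\cI_\bfJ$, where $C$ is a smooth point of $\Pi_\bfJ$. The conormal space of $\Pi_\bfJ$
at $C$ has dimension $k(n-k)-km=k(r-k)$. Restriction to $K$ maps it to the space $\Hom(K/C,C)$ of
the same dimension. We call the pair $(C,K)$ \emph{transversal} if this map is injective, and hence
bijective.

\begin{lem}\label{lem:transversal}
The pair $(C,K)$ is transversal if and only if $K\in U$. In this case $C$ is the only point of
$\Pi_\bfJ$ contained in $K$.
\end{lem}
\begin{proof}
The kernel of $dp$ at $(C,K)$ is the intersection of $T_C\Pi_\bfJ$ and $\Hom(C,K/C)$ inside
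$\Hom(C,W/C)$. These subspaces have complementary dimensions, and the annihilator of the second one
is $\Hom(W/K,C)$. So the pair is transversal if and only if $dp$ is an isomorphism. This holds if
$K\in U$. Conversely, if $dp$ is an isomorphism, then $(C,K)$ is isolated in its fiber. By
Zariski's main theorem it is the whole fiber, and $p$ is an isomorphism over a neighborhood of $K$.
\end{proof}

Let $P$ be a pole and let $V(P)\subset\Gr_{r,n}$ be its zero locus. The strict transform of $V(P)$
is an irreducible divisor in $\cI_\bfJ$ lying over the boundary of $\Pi_\bfJ$. Therefore it is equal
to $\cI_{\bfJ'}$ for a facet $\Pi_{\bfJ'}$, and
\begin{equation}\label{eq:facet}
V(P)=p(\cI_{\bfJ'}).
\end{equation}
In particular, there are finitely many poles, they are $T$-eigenvectors, and distinct poles
correspond to distinct facets.

\begin{rem}\label{rem:yangian}
Write $K=\ker Z$ for an $m\times n$ matrix $Z$. A component of the Yangian invariant of $\Pi_\bfJ$
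is obtained as follows: one multiplies the canonical volume form of $\mathring\Pi_\bfJ$ by $m$
Pl\"ucker coordinates of $C$, divides by the wedge product of the differentials of the $km$
equations $ZC=0$, and evaluates at $C=\gamma(K)$, see \cite{ABCGPT16}. By Lemma
\ref{lem:transversal} the result is regular whenever $K\in U$ and $\gamma(K)\in\mathring\Pi_\bfJ$.
Hence each irreducible factor of its denominator is a pole of $\Pi_\bfJ$.
\end{rem}

\subsection{Hamiltonian lines}
\begin{prop}\label{prop:line}
Let $P$ be a pole and let $K$ be a general point of $V(P)$. There exists a strictly upper
triangular matrix $X$ such that the subspaces $K_t=(1+tX)K$ have the following properties:
\begin{itemize}
\item $\{P,G\}(K)=\frac{d}{dt}\big|_{t=0}G(K_t)$ for all $G\in\Pl_{r,n}$;
\item $K_t\in U$ and $\gamma(K_t)=\gamma(K)$ for all $t\in\bC$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\Pi_{\bfJ'}$ be the facet from \eqref{eq:facet}. Since $K$ is general and $\Pi_\bfJ$ is normal,
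we may assume that $K\in U$, that $\nabla P(K)\neq0$, and that $C=\gamma(K)$ lies in
$\mathring\Pi_{\bfJ'}$ and is a smooth point of $\Pi_\bfJ$. Let $\fm\subset\fn(C)$ be the ideal from
Proposition \ref{prop:ideal}.

We have $\dim\fn(C)=k(r-k)+1$, so there is a nonzero $a=(X,Y)\in\fn(C)$ such that $A=\delta(a)$
vanishes on $K$. The covector $A$ is conormal to $\Pi_{\bfJ'}$ at $C$. The map
$\cI_{\bfJ'}\to V(P)$ is an isomorphism near $(C,K)$, so by Lemma \ref{lem:transport} $A$ is also
conormal to $V(P)$ at $K$. After rescaling $a$ we get $\nabla P(K)=A$. Now
$\frac12(A_+-A_-)=\frac12(X+Y)$, and this matrix agrees with $X$ on $K$. Formula \eqref{eq:bracket}
gives the first property.

To prove the second, we apply Lemma \ref{lem:move} to $g=1+ta$, which is invertible for all $t$.
We get $K_t\supset C$. Suppose that $a'\in\fm$ and $\delta(a')$ vanishes on $K_t$. Then
$\delta(a'g)$ vanishes on $K$. But $a'g\in\fm$, since $\fm$ is an ideal, and $(C,K)$ is transversal.
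Hence $a'g=0$ and $a'=0$. So $(C,K_t)$ is transversal, and Lemma \ref{lem:transversal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Let $P$ and $Q$ be distinct poles, with facets $\Pi_{\bfJ'}$ and $\Pi_{\bfJ''}$. Take a general
$K\in V(P)$ and the line $K_t$ from Proposition \ref{prop:line}. The only point of $\Pi_\bfJ$
contained in $K_t$ is $\gamma(K)\in\mathring\Pi_{\bfJ'}$, and it does not lie in $\Pi_{\bfJ''}$. By
\eqref{eq:facet} the polynomial $t\mapsto Q(K_t)$ has no complex roots. Hence it is constant, and
$\{P,Q\}(K)=0$.

We conclude that $P$ divides $\{P,Q\}$. By symmetry $Q$ divides it as well. The ring $\Pl_{r,n}$ is
factorial and $\{P,Q\}$ is homogeneous of degree $\deg P+\deg Q$, so $\{P,Q\}=cPQ$ with $c\in\bC$.
If one of the two elements is frozen, the same equality follows from (C1), because the other one
is a $T$-eigenvector.

Finally, expand $P$ and $Q$ in a cluster and compare the lexicographically leading terms. We see
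that the leading monomials satisfy the same relation with the same $c$, so $c\in\frac12\bZ$ by (C1).
\end{proof}

Corollary \ref{cor:cluster} follows from Theorem \ref{thm:poisson} and (C2).

\section{Theta functions}\label{sec:theta}
\subsection{Torus actions}
Let $\mathring U=\{K\in U:\ \gamma(K)\in\mathring\Pi_\bfJ\}$ and let $\cA$ be the ring of regular
functions on the preimage of $\mathring U$ in the punctured cone over $\Gr_{r,n}$. It is a Poisson
algebra containing $\Pl_{r,n}$. By \eqref{eq:facet} the poles are invertible in $\cA$, and so are the
functions $\psi_b=\phi_b\circ\gamma$. For a diagonal matrix $H$ we denote by $\partial_H$ the induced
derivation of $\cA$.

\begin{prop}\label{prop:action}
For each $b=1,\dots,n-1$ there exist a diagonal matrix $H$ and a ring grading
$\cA=\bigoplus_{d\in\bZ}\cA_d$ such that
\begin{equation}\label{eq:grading}
\{\log\psi_b,F\}+\partial_HF=d\cdot F\qquad\text{for } F\in\cA_d .
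\end{equation}
The subspaces $\cA_d$ are $T$-stable and $\{\cA_d,\cA_{d'}\}\subset\cA_{d+d'}$.
\end{prop}
\begin{proof}
Let $K\in\mathring U$ and $C=\gamma(K)$. The pair $(C,K)$ is transversal, so by Proposition
\ref{prop:conormal} the map
\begin{equation}\label{eq:restriction}
\fn(C)\to\Hom(K/C,C),\qquad a\mapsto\delta(a)|_K
\end{equation}
is bijective. Hence the coset $e_b+\fn(C)$ contains a unique element $e(K)=(X,Y)$ such that
$\delta(e(K))$ vanishes on $K$. It depends regularly on $K$. For $s\in\bC^*$ put
\[
g(s,K)=1+(s-1)e(K),\qquad s\cdot K=(1+(s-1)X)K .
\]
By Lemma \ref{lem:idempotent} each diagonal entry of the two components of $g(s,K)$ equals $1$ or $s$,
independently of $K$. In particular, $g(s,K)$ is invertible.

We check that this defines an action of $\bC^*$. If $a\in\fn(C)$ and $\delta(a)$ vanishes on
$s\cdot K$, then by Lemma \ref{lem:move} the element $a\,g(s,K)\in\fn(C)$ is in the kernel of
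\eqref{eq:restriction}, so $a=0$. Thus $(C,s\cdot K)$ is transversal, which gives
$s\cdot K\in\mathring U$ and $\gamma(s\cdot K)=C$. Next, consider the elements
\[
g(s',s\cdot K)\,g(s,K)\quad\text{and}\quad g(s's,K)
\]
of $\fe(C)$. They have the same diagonals, so their difference lies in $\fn(C)$. Their images under
$\delta$ vanish on $K$; for the first element this is Lemma \ref{lem:move}. By the injectivity of
\eqref{eq:restriction} they coincide. This is an equality of matrices, so we obtain an algebraic
action on the preimage of $\mathring U$ in the cone. Let $\cA_d$ be its weight spaces.

The covector $A=X-Y$ differs from $\nabla\log\phi_b(C)$ by a conormal vector of $\Pi_\bfJ$, and it
vanishes on $K$. By Lemma \ref{lem:transport} we have $A=\nabla\log\psi_b(K)$. Put
$H=\frac12(\diag X+\diag Y)$, which is a constant matrix. Then
\[
\tfrac12(A_+-A_-)+H=\tfrac12(X+Y),
\]
and the right hand side agrees with $X$ on $K$. Since $X$ induces the generator of our action,
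\eqref{eq:grading} follows. The generator is a sum of two derivations of the Poisson bracket. It
commutes with $T$, because $\psi_b$ is a $T$-eigenvector. This proves the last assertions.
\end{proof}

\subsection{Valuations}
For a pole $P$ let $\ord_P$ be the order of vanishing along $P=0$.

\begin{prop}\label{prop:valuation}
For each pole $P$ there exists an integer-valued valuation $\nu_P$ of the fraction field of
$\Pl_{r,n}$ with the following properties:
\begin{enumerate}
\item $\nu_P(P)=1$ and $\nu_P(Q)=0$ for all other poles $Q$;
\item $\nu_P(F)\le\ord_P(F)$ for all $F\in\Pl_{r,n}$;
\item $\nu_P$ is monomial in every cluster.
\end{enumerate}
\end{prop}
\begin{proof}
The order of $\psi_b$ along $V(P)$ equals the order of $\phi_b$ along the corresponding facet. By
Lemma \ref{lem:order} we can choose $b$ with $\ord_P\psi_b\neq0$. Take the grading from Proposition
\ref{prop:action}, and for $F=\sum F_d\in\cA$ put
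\[
\nu(F)=\min_d\ \ord_P(F_d).
\]
This is the pull-back of the Gauss valuation under the ring embedding $\cA\to\cA[s^{\pm1}]$,
$F\mapsto\sum F_ds^d$. So $\nu$ is a valuation, and we extend it to the fraction field. Property (2)
is clear. Each pole is a unit of the graded domain $\cA$, hence lies in a single $\cA_d$. This gives
property (1).

We claim that for all $F,G\in\cA$
\begin{equation}\label{eq:poissonval}
\nu(\{F,G\})\ge\nu(F)+\nu(G).
\end{equation}
It suffices to consider nonzero $F\in\cA_d$ and $G\in\cA_{d'}$. Then $\{F,G\}\in\cA_{d+d'}$, so $\nu$
agrees with $\ord_P$ on all three elements. Thus we have to show that $\{\log F,\log G\}$ belongs to
the local ring $\cO$ of $\Pl_{r,n}$ at the prime $(P)$. The ring $\cO$ is closed under the bracket.
Each of $F$ and $G$ is a power of $P$ times a unit of $\cO$ lying in a single graded piece of $\cA$.
So it is enough to prove that $\{\log P,\log F'\}\in\cO$ for such a unit $F'$. Write $\psi_b=P^qf$,
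where $q\ne0$ and $f$ is a unit of $\cO$. Then
\[
q\{\log P,\log F'\}=\{\log\psi_b,\log F'\}-\{\log f,\log F'\}.
\]
The second term on the right is in $\cO$. By \eqref{eq:grading} the first one is a constant minus
$\partial_HF'/F'$, so it is in $\cO$ too. This proves \eqref{eq:poissonval}.

Let us call a derivation $\partial$ of the fraction field \emph{bounded} if
$\nu(\partial F)\ge\nu(F)$ for all $F$. By the quotient rule it suffices to check this for
$F\in\cA$. The bounded derivations form a vector space. It contains the derivations induced by
diagonal matrices, since these preserve the spaces $\cA_d$, the ring $\cO$ and the line $\bC P$. By
\eqref{eq:poissonval} it contains $\{\log x_i,\cdot\}$ for every element of a cluster $x_1,\dots,x_N$.

By (C1) all these derivations are linear combinations of the operators $x_i\,\partial/\partial x_i$
with constant coefficients. They span the tangent space at a general point of the cone: apply
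Theorem \ref{thm:GY} to the open stratum of $\Gr_{r,n}$ and note that the scalar matrices give the
radial direction. Hence each $x_i\,\partial/\partial x_i$ is bounded.

Every term of a Laurent polynomial $F$ is obtained from $F$ by applying a polynomial in the operators
$x_i\,\partial/\partial x_i$. Therefore the value of $\nu$ on each term is at least $\nu(F)$, and so
$\nu(F)$ is the minimum of these values. In other words, $\nu=v_u$ for
$u=(\nu(x_1),\dots,\nu(x_N))$. We put $\nu_P=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:newton}]
Let $M=\prod P^{a_P}$ and let $F\neq0$ satisfy $\Newt(F)\subset\Newt(M)$. Proposition
\ref{prop:valuation} gives, for every pole $P$,
\[
\ord_P(F)\ge\nu_P(F)\ge\nu_P(M)=a_P .
\]
Hence $F=MG$ with $G\in\Pl_{r,n}$. Now $\Newt(M)+\Newt(G)\subset\Newt(M)$, which forces
$\Newt(G)=\{0\}$. So $G$ is a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
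Let $M$ be a monomial in the poles. By (C3) we can write $M=\sum c_g\vartheta_g$ with
$\vartheta_g\in\Pl_{r,n}$. If $c_g\ne0$, then (C4) gives $v_u(\vartheta_g)\ge v_u(M)$ for all
$u\in\bZ^N$, that is, $\Newt(\vartheta_g)\subset\Newt(M)$. By Theorem \ref{thm:newton} the function
$\vartheta_g$ is proportional to $M$.

In particular, we can scale each pole to be a theta function. Then $M$ has leading coefficient one,
so it is equal to a theta function. By (C3) this remains true after multiplication by frozen
variables, and the Laurent expansions have nonnegative integer coefficients.

The nonfrozen poles and the frozen variables are pairwise nonproportional irreducible elements of a
factorial ring. So distinct monomials in them are distinct elements of the theta basis. They are
therefore linearly independent, which is the required algebraic independence.
\end{proof}

\appendix
\section{The case $k=1$}
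The $m$-dimensional positroid varieties in $\Gr_{1,n}$ are the coordinate projective spaces
$\bP(W_S)$, where $W_S=\mathrm{span}\{w_i:\ i\in S\}$ and $|S|=m+1$. All of them have intersection
number one. Indeed, $\gamma(K)=K\cap W_S$ is spanned by the vector $c$ with coordinates
\[
c_i=\pm\Delta_{([n]\setminus S)\cup\{i\}}(K),\qquad i\in S .
\]
These $m+1$ minors are the poles. If $K=\ker Z$, they are proportional to the maximal minors of $Z$
in the columns $S\setminus\{i\}$. For $m=4$ we recover the five poles of an $R$-invariant
\cite{ABCGPT16}.

Let us write down the lines of Proposition \ref{prop:line}. At a general point of the pole $c_i=0$
the vector $c$ has support $S'=S\setminus\{i\}$. The algebra $\fn(C)$ consists of the pairs
$(A_+,-A_-)$ with $A=c\otimes z$, where the linear form $z$ vanishes on $W_{S'}$. The ideal $\fm$ is
given by the extra condition $z(w_i)=0$. The minor of $Z$ in the columns $S'$ is zero, so there is a
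nonzero $z$ which vanishes on both $W_{S'}$ and $K$, and it is unique up to a scalar. The Hamiltonian
line through $K$ is $(1+tX)K$, where
\[
Xw_j=z(w_j)\sum_{l<j}c_lw_l .
\]
For example, let $n=4$, $m=2$, $S=\{1,2,3\}$ and $i=2$, so that the pole is $\Delta_{24}$. If $K$ is
spanned by $c$ and $v$, then $Xv$ is a multiple of $w_1$ modulo $c$. Along the line the coordinate
$\Delta_{13}$ varies linearly, and all other Pl\"ucker coordinates are constant.

\end{document}
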